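\documentclass[11pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the decay of correlations in the disordered Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Abstract.} Seiringer and Warzel showed that one-particle localization forces the reduced density matrix of the Tonks-Girardeau gas to decay in the many-body eigenstates. We give a short proof of their theorem, under the same hypothesis and with a slightly better rate. It rests on one application of Hadamard's inequality, after a diagonal similarity transformation.
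\end{abstract}

\section{Introduction}

One-dimensional bosons with hard-core repulsion are among the few interacting systems in which the effect of disorder can be analyzed rigorously. Their eigenfunctions agree with those of free fermions up to a sign \cite{Gir}. This sign is non-local, however, and so the decay of bosonic correlations does not follow directly from one-particle localization. For the lattice analogue, the $XY$ chain in a random field, decay was proved by Klein and Perez \cite{KP} in the ground state, and by Sims and Warzel \cite{SiW} in general eigenstates and thermal states (see \cite{ABP,HY} for later determinant bounds). The continuum gas was treated by Seiringer and Warzel \cite{SeW}, whose proof is the only one known to us.

That proof sorts the one-particle states into two classes and splits the density matrix into three terms. Two are controlled by the norm of an adjugate matrix. The third needs a variant of the determinant bound of \cite{SiW}, obtained by unitary triangularization, an optimized row operation and Hadamard's inequality. The terms are averaged separately, and general moments are reached by interpolation.

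The purpose of this note is to show that the determinant can be estimated in one piece. We conjugate it by a diagonal matrix, which leaves its value unchanged but makes its border small, and then apply Hadamard's inequality. Conjugation by weights is the classical device of Combes and Thomas \cite{CT} and of McBryan and Spencer \cite{MS} (see \cite{Koma} for its use in many-body ground states). Here the weights are attached to the occupied eigenfunctions rather than to points in space. From \cite{SeW} we take the determinantal formula and the use of either arc of the ring in \eqref{eq:arcs} below. The way the first column is absorbed in Hadamard's inequality comes from \cite{SiW,SeW}. No result of these papers is assumed. \\

The setting is that of \cite{SeW}. Let $L$ be a positive integer and $I_k:=(k-1,k]$ for $1\le k\le L$. Let $H_L^\pm=-d^2/dx^2+V_\omega$ act on $L^2([0,L])$ with periodic ($+$) or anti-periodic ($-$) boundary conditions, where the random potential satisfies $\sup_k\E\int_{I_k}|V|<\infty$. We fix measurable orthonormal eigenbases $\{\varphi^\pm_{j,L}\}$, with eigenvalues $E^\pm_{j,L}$. The $N$-particle eigenstates under consideration are
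\begin{equation}\label{eq:Psi}
\Psi(x_1,\dots,x_N)=\frac1{\sqrt{N!}}\,\det\big(\varphi_\alpha(x_\beta)\big)_{\alpha,\beta=1}^N\prod_{i<j}\sign(x_i-x_j)\,,
\end{equation}
where $\varphi_1,\dots,\varphi_N$ are distinct members of the periodic basis if $N$ is odd, and of the anti-periodic one if $N$ is even.

The quantity of interest is the {\bf reduced one-particle density matrix}, with kernel
\begin{equation}\label{eq:gamma}
\gamma_\Psi(x,y):=N\int\Psi(x,x_2,\dots,x_N)\,\overline{\Psi(y,x_2,\dots,x_N)}\,dx_2\cdots dx_N\,.
\end{equation}
Let $s$ be the function equal to $-1$ between $x$ and $y$ and to $+1$ elsewhere, and let $\varphi(x)$ be the column vector with entries $\varphi_\alpha(x)$. A standard computation, recalled in Appendix~\ref{app}, gives
\begin{equation}\label{eq:det}
\gamma_\Psi(x,y)=-\det\begin{pmatrix}0&\overline{\varphi(y)}^{\,T}\\ \varphi(x)&K\end{pmatrix},
\qquad K_{\alpha\beta}:=\int_0^L s\,\varphi_\alpha\overline{\varphi_\beta}\,.
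\end{equation}
The matrix $K$ is hermitian, and by Bessel's inequality its rows have norm at most one. For $\alpha\ne\beta$ and $x<y$, orthogonality yields
\begin{equation}\label{eq:arcs}
K_{\alpha\beta}=-2\int_{[x,y]}\varphi_\alpha\overline{\varphi_\beta}=2\int_{[x,y]^c}\varphi_\alpha\overline{\varphi_\beta}\,.
\end{equation}

\section{Results}

\subsection{Localization hypothesis}

The eigenfunction correlator of an energy regime $J\subset\R$ is
\[
Q^\pm_L(k,l;J):=\sum_{j:\,E^\pm_{j,L}\in J}\|1_{I_k}\varphi^\pm_{j,L}\|\,\|1_{I_l}\varphi^\pm_{j,L}\|\,.
\]
We write $\dist$ for the distance on the ring $\mathbb Z/L\mathbb Z$.

\begin{description}
\item[Hypothesis (ECL) on $J$:] For some $C,\ell\in(0,\infty)$ and $\xi\in(0,1]$, both signs, and all $L$, $k$, $l$,
\begin{equation}\label{eq:ECL}
\E\big[Q^\pm_L(k,l;J)\big]\le C\exp\big(-\dist(k,l)^\xi/\ell^\xi\big)\,.
\end{equation}
\end{description}

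\subsection{Decay of correlations}

\begin{theorem}\label{thm}
Assume (ECL) on $J$ and let $\ell'>5\ell/3$. There is a finite constant $A$, depending only on $C,\ell,\ell'$ and $\xi$, such that for all $L$, all $1\le n,m\le L$ and all $2/5\le\sigma<1$
\begin{equation}\label{eq:main}
\E\Big[\sup_\Psi\|1_{I_n}\gamma_\Psi1_{I_m}\|_2^\sigma\Big]\le A\exp\left(-\frac23(1-\sigma)\frac{\dist(n,m)^\xi}{(\ell')^\xi}\right).
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and the supremum is over all $N$ and all states \eqref{eq:Psi} whose one-particle energies lie in $J$.
\end{theorem}

The choice $\ell'=2\ell$ gives \cite[Thm.~2.2]{SeW}. The absence of Bose-Einstein condensation is deduced from that theorem in \cite[Cor.~2.3]{SeW}. The result of \cite{SeW} on superfluidity is independent of it and is not discussed here.

The room between $5\ell/3$ and $2\ell$ matters when $\xi<1$. The sum $\sum_{t\ge r}e^{-(t/\ell)^\xi}$ then exceeds its largest term by a factor of order $r^{1-\xi}$. This factor is not accounted for in the proof given in the arXiv version of \cite{SeW}. The better rate absorbs it, so that the stated bound does hold in the whole range of $\xi$ and $\sigma$.

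\section{Proof of decay of correlations}

We start with Hadamard's inequality in weighted form.

\begin{lemma}\label{lem:had}
Let $K$ be an $N\times N$ matrix whose rows have norm at most one, let $u,v\in\C^N$, and let $w_1,\dots,w_N>0$. Then
\[
\left|\det\begin{pmatrix}0&v^T\\u&K\end{pmatrix}\right|^2\le e^{1+S}\,\sum_\alpha w_\alpha|u_\alpha|^2\,\sum_\beta\frac{|v_\beta|^2}{w_\beta}\,,
\qquad S:=\sum_{\alpha\ne\beta}|K_{\alpha\beta}|^2\Big(\frac{w_\alpha}{w_\beta}-1\Big).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sum_\alpha w_\alpha|u_\alpha|^2=1$. Label the rows and columns by $0,\dots,N$. For each $\alpha\ge1$, multiply row $\alpha$ and divide column $\alpha$ by $\sqrt{w_\alpha}$. This does not change the determinant. Row $0$ now has squared norm $\sum_\beta|v_\beta|^2/w_\beta$, and row $\alpha$ has squared norm at most $1+t_\alpha\le e^{t_\alpha}$, where
\[
t_\alpha:=w_\alpha|u_\alpha|^2+\sum_\beta|K_{\alpha\beta}|^2\Big(\frac{w_\alpha}{w_\beta}-1\Big).
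\]
Since $\sum_\alpha t_\alpha=1+S$, the claim follows from Hadamard's inequality, which bounds a determinant by the product of the norms of its rows.
\end{proof}

From now on we abbreviate $|k-l|:=\dist(k,l)$ and $Q(k,l):=Q_L^+(k,l;J)+Q_L^-(k,l;J)$. Fix $n,m$, and set $d:=|n-m|$ and $\delta(k):=\min\{|k-n|,|k-m|\}$. Localization will enter through the tail sums
\begin{equation}\label{eq:T}
T(r):=\sum_{k,j:\ |k-j|\ge\max\{r,\delta(k)\}}Q(k,j)\,,\qquad a:=T(2d/5)\,,\quad b:=T(3d/5)\,.
\end{equation}
Put $\varepsilon:=\min\{1,d(a^2+b)\}$ if $n\neq m$, and $\varepsilon:=1$ if $n=m$. The next bound is deterministic.

\begin{lemma}\label{lem:det}
For every state $\Psi$ as in Theorem~\ref{thm},
\[
\|1_{I_n}\gamma_\Psi1_{I_m}\|_2\le\varepsilon\,Y\,,\qquad Y:=e^{13}\sqrt{(1+Q(n,n))(1+Q(m,m))}\,.
\]
\end{lemma}

\begin{proof}
Let $p_\alpha(k):=\int_{I_k}|\varphi_\alpha|^2$. Each $p_\alpha$ is a probability distribution on the ring, and
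\begin{equation}\label{eq:p}
\sum_\alpha p_\alpha(k)\le Q(k,k)\,,\qquad\sum_\alpha p_\alpha(k)p_\alpha(l)\le Q(k,l)^2\,.
\end{equation}
Applied to \eqref{eq:det} with all weights equal to one, Lemma~\ref{lem:had} gives the claim in case $\varepsilon=1$. We may therefore assume that $n<m$ and $\varepsilon<1$. It then suffices to prove the bound with $1/\lambda$ in place of $\varepsilon$, for any $\lambda\ge1$ such that
\begin{equation}\label{eq:lambda}
\lambda\,d\,(a^2+b)\le1\,.
\end{equation}

{\em The weights.} Partition the ring into
\[
Z_0:=\{k:|k-n|<2d/5\}\,,\quad Z_1:=\{k:\delta(k)\ge2d/5\}\,,\quad Z_2:=\{k:|k-m|<2d/5\}\,.
\]
The sets $Z_0$ and $Z_2$ have at most $d$ points each. Let $W:=\lambda^i$ on $Z_i$, and choose
\begin{equation}\label{eq:w}
w_\alpha:=\sum_kW(k)\,p_\alpha(k)\,,\qquad\text{so that}\quad\frac1{w_\alpha}\le\sum_k\frac{p_\alpha(k)}{W(k)}
\end{equation}
by Jensen's inequality. Points of $Z_1$ are at distance at least $2d/5$ from $n$, and points of $Z_2$ at distance at least $3d/5$. Hence \eqref{eq:p} and \eqref{eq:lambda} imply
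\begin{equation}\label{eq:u}
\sum_\alpha w_\alpha\,p_\alpha(n)\le Q(n,n)+\lambda a^2+\lambda^2b^2\le Q(n,n)+1\,.
\end{equation}
Exchanging $n$ and $m$ turns $W$ into $\lambda^2/W$, so in the same way
\begin{equation}\label{eq:v}
\sum_\alpha\frac{p_\alpha(m)}{w_\alpha}\le\lambda^{-2}\,\big(Q(m,m)+1\big)\,.
\end{equation}
We will show that $S\le24$ for all $x\in I_n$ and $y\in I_m$. The lemma then follows by applying Lemma~\ref{lem:had} to \eqref{eq:det}, integrating over $x$ and $y$, and inserting \eqref{eq:u} and \eqref{eq:v}.

{\em The bound on $S$.} Define $\kappa(k,l)=\kappa(l,k)\geq 0$ by
\[
\kappa(k,l)^2:=\sum_{\alpha\ne\beta}p_\alpha(k)\,p_\beta(l)\,|K_{\alpha\beta}|^2\,.
\]
By \eqref{eq:w},
\begin{equation}\label{eq:S}
S\le\sum_{k,l}\Big(\frac{W(k)}{W(l)}-1\Big)\kappa(k,l)^2
\le\lambda\sum_{\substack{k\in Z_1\\ l\in Z_0\cup Z_2}}\kappa(k,l)^2+\lambda^2\sum_{\substack{k\in Z_0\\ l\in Z_2}}\kappa(k,l)^2\,.
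\end{equation}
Two arcs of the ring join $n$ to $m$, endpoints included. Let $\Gamma_k$ be the one opposite to $k$ (either one if $k\in\{n,m\}$). Every path from $k$ to $\Gamma_k$ then meets $n$ or $m$. According to \eqref{eq:arcs}, the off-diagonal entries of $K$ are those of $\pm2\sum_{j\in\Gamma_k}G^j$, where $G^j_{\alpha\beta}=\int_{F_j}\varphi_\alpha\overline{\varphi_\beta}$ for certain sets $F_j\subset I_j$. The inequalities of Bessel and Cauchy-Schwarz give
\[
\sum_\beta|G^j_{\alpha\beta}|^2\le p_\alpha(j)\,,\qquad\sum_\alpha|G^j_{\alpha\beta}|^2\le p_\beta(j)\,,\qquad|G^j_{\alpha\beta}|^2\le p_\alpha(j)\,p_\beta(j)\,.
\]
Using Minkowski's inequality, $p_\alpha\le1$ and \eqref{eq:p}, we obtain
\begin{equation}\label{eq:kappa}
\kappa(k,l)\le2\sum_{j\in\Gamma_k}\min\big\{Q(k,j),\ Q(l,j),\ Q(k,j)\,Q(l,j)\big\}\,.
\end{equation}

If $k\in Z_1$ and $j\in\Gamma_k$, then $|k-j|\ge\delta(k)\ge2d/5$. Thus $\sum_{k\in Z_1}\kappa(k,l)\le2a$ for every $l$.

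Now let $k\in Z_0$ and $l\in Z_2$. By symmetry we may assume $|k-n|\ge|l-m|$. Consider a shortest path from $k$ to $j\in\Gamma_k$. If it meets $m$, then $|k-j|\ge3d/5$. Otherwise it meets $n$, and
\[
|k-j|+|j-l|=|k-n|+|n-j|+|j-l|\ge|l-m|+|n-l|\ge d\,.
\]
In either case, one of $|k-j|$ and $|l-j|$ is at least $3d/5$, or both are at least $2d/5$. Since $\delta(k),\delta(l)<2d/5$, the corresponding entries of the minimum in \eqref{eq:kappa} yield $\kappa(k,l)\le2(2b+a^2)$.

Inserting both estimates in \eqref{eq:S} and using \eqref{eq:lambda}, we conclude that
\[
S\le8\lambda d\,a^2+16\lambda^2d^2(a^2+b)^2\le24\,.\qedhere
\]
\end{proof}

It remains to average over the disorder.

\begin{proof}[Proof of Theorem~\ref{thm}]
Neither $\varepsilon$ nor $Y$ depends on $\Psi$, and $\E[Y]\le e^{13}(1+2C)$ by \eqref{eq:ECL}. Since $\varepsilon\le1$ and $\sigma/(1-\sigma)\ge2/3$, Lemma~\ref{lem:det} and H\"older's inequality bound the left side of \eqref{eq:main} by
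\begin{equation}\label{eq:holder}
\E[Y]^\sigma\;\E\big[\varepsilon^{\sigma/(1-\sigma)}\big]^{1-\sigma}\le e^{13}(1+2C)\;\E\big[\varepsilon^{2/3}\big]^{1-\sigma}\,.
\end{equation}
This settles the case $d=0$. For $d\ge1$ we have $\varepsilon^{2/3}\le d\,(a+b^{2/3})$, as one sees by distinguishing $a\ge1$ from $a<1$.

Fix $\ell_1$ with $\ell<\ell_1<3\ell'/5$. At most $8t+4$ pairs in \eqref{eq:T} satisfy $|k-j|=t$, since $\delta(k)\le t$ for each of them. Therefore
\[
\E[T(r)]\le2C\sum_{t\ge r}(8t+4)\,e^{-(t/\ell)^\xi}\le C_1\,e^{-(r/\ell_1)^\xi}\,,
\]
where $C_1\ge1$ depends only on $C,\ell,\ell_1$ and $\xi$. As $(2/5)^\xi\ge\frac23(3/5)^\xi$, it follows that
\[
\E\big[\varepsilon^{2/3}\big]\le d\,\big(\E[a]+\E[b]^{2/3}\big)\le2C_1\,d\,\exp\left(-\frac23\Big(\frac{3d}{5\ell_1}\Big)^\xi\right)\le C_2\exp\left(-\frac23\Big(\frac d{\ell'}\Big)^\xi\right).
\]
In the last step the factor $d$ was absorbed in a constant $C_2\ge1$, which is possible because $3/(5\ell_1)>1/\ell'$. Together with \eqref{eq:holder} this proves \eqref{eq:main} with $A=e^{13}(1+2C)\,C_2$.
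\end{proof}

\appendix

\section{Appendix: The determinantal formula}\label{app}

In the integrand of \eqref{eq:gamma}, the sign factors from \eqref{eq:Psi} multiply to $\prod_{i=2}^Ns(x_i)$ almost everywhere. Expand the two Slater determinants along the columns containing $x$ and $y$, respectively. To the resulting minors apply Andr\'eief's identity
\[
\int\det\big(f_\mu(z_i)\big)\det\big(g_\nu(z_i)\big)\,dz_1\cdots dz_{N-1}=(N-1)!\,\det\Big(\int f_\mu g_\nu\Big)\,,
\]
with $f_\mu=s\varphi_\mu$ for $\mu\ne\alpha$ and $g_\nu=\overline{\varphi_\nu}$ for $\nu\ne\beta$. This gives
\[
\gamma_\Psi(x,y)=\sum_{\alpha,\beta}(-1)^{\alpha+\beta}\,\varphi_\alpha(x)\,\overline{\varphi_\beta(y)}\,\det\big(K_{\mu\nu}\big)_{\mu\ne\alpha,\,\nu\ne\beta}\,,
\]
which is the expansion of the right side of \eqref{eq:det} along its first row and column.

\begin{thebibliography}{9}

\bibitem{ABP} N.\,J.\,B. Aza, J.-B. Bru, W. de Siqueira Pedra, {\em Decay of complex-time determinantal and Pfaffian correlation functionals in lattices}, arXiv:1902.01263.

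\bibitem{CT} J.\,M. Combes, L. Thomas, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. {\bf 34}, 251--270 (1973).

\bibitem{Gir} M. Girardeau, {\em Relationship between systems of impenetrable bosons and fermions in one dimension}, J. Math. Phys. {\bf 1}, 516--523 (1960).

\bibitem{HY} R. Han, F. Yang, {\em Decay of multi-point correlation functions in $\mathbb Z^d$}, arXiv:2208.02416.

\bibitem{KP} A. Klein, J.\,F. Perez, {\em Localization in the ground-state of the one dimensional $X$-$Y$ model with a random transverse field}, Commun. Math. Phys. {\bf 128}, 99--108 (1990).

\bibitem{Koma} T. Koma, {\em Spectral gap and decay of correlations in $U(1)$-symmetric lattice systems in dimensions $D<2$}, arXiv:math-ph/0505022.

\bibitem{MS} O.\,A. McBryan, T. Spencer, {\em On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Commun. Math. Phys. {\bf 53}, 299--302 (1977).

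\bibitem{SeW} R. Seiringer, S. Warzel, {\em Decay of correlations and absence of superfluidity in the disordered Tonks-Girardeau gas}, New J. Phys. {\bf 18}, 035002 (2016); arXiv:1512.05282. Statement numbers refer to the arXiv version.

\bibitem{SiW} R. Sims, S. Warzel, {\em Decay of determinantal and Pfaffian correlation functionals in one-dimensional lattices}, Commun. Math. Phys. {\bf 347}, 903--931 (2016); arXiv:1509.00450.

\end{thebibliography}

\end{document}
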